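\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\der}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\om}{\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Optimal stability for qPAT]{Optimal stability for Quantitative Photoacoustic Tomography with two illuminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Quantitative Photoacoustic Tomography with two illuminations, in the presence of critical points. If the ratio of the illuminations is drawn from a fixed probability distribution then, with high probability, the diffusion and absorption coefficients are recovered in the whole body with H\"older exponent $1/3$ from $L^2$ data, and with Lipschitz stability from data with two derivatives. The exponent $1/3$ is optimal, and in dimension $n\geq3$ no fixed pair of illuminations gives an exponent independent of the a-priori bounds. For fixed illuminations we prove H\"older stability under a nonflatness condition much weaker than unimodality, and we show that without any such condition H\"older stability fails.
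\end{abstract}
\maketitle

\section{Introduction}

Hybrid imaging methods use one kind of wave to produce contrast and another one to obtain resolution. In Photoacoustic Tomography a tissue is lit, the absorbed light generates ultrasound, and an acoustic inversion returns the absorbed energy at each interior point. This paper deals with the subsequent step, Quantitative Photoacoustic Tomography (qPAT), in which the optical coefficients are computed from that energy.

In the diffusive regime, the photon density $u$ in a body $\om\subset\RR^n$, $n\geq 2$, satisfies
\begin{equation}\label{model}
-\dive(D\nabla u)+\sigma u=0\quad\text{in }\om,
\end{equation}
and its boundary value is the illumination. The datum is $H=\sigma u$, and the unknowns are the diffusion coefficient $D$ and the absorption coefficient $\sigma$. Let $u_1,u_2$ correspond to two illuminations $g_1>0$ and $g_2$. The measurable quantity $U=u_2/u_1$ then solves
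\begin{equation}\label{cond}
\dive(a\nabla U)=0\ \text{ in }\om,\qquad U=g:=g_2/g_1\ \text{ on }\der\om,
\end{equation}
with $a=Du_1^2$, and the core of the problem is to find $a$ from $U$ and $a|_{\der\om}$.

The stability results of Bal and Uhlmann \cite{BU} and Bal and Ren \cite{BR} require that $\nabla U$ does not vanish. For $n\geq3$ no choice of $g$ guarantees this for all $a$, as shown by Alberti, Bal and Di Cristo \cite{ABD}. Two ways around this obstacle have been followed.

The first one accepts critical points and controls them by unique continuation. Alessandrini, Di Cristo, Francini and Vessella \cite{ADFV} proved global H\"older stability when $\om$ is diffeomorphic to a ball, $D,\sigma$ are Lipschitz and $g$ is \emph{quantitatively unimodal}. In particular, $g$ may have no critical points other than its absolute extrema. Bonnetier, Choulli and Triki \cite{BCT} obtained H\"older stability for two exterior point sources and $D\in C^{1,1}$. In both results the exponent is unspecified and depends on the a-priori bounds.

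The second one uses more measurements. Alberti \cite{Al} showed that, with high probability, sufficiently many random boundary data produce solutions without common interior critical points. From this, Alberti, Cen and Zhou \cite{ACZ} derived an estimate for $a$ with exponent $1/2$ in terms of $H^1$ data, which interpolates to $1/4$ for $L^2$ data. There the competing coefficient need only be in $H^1$, but $a$ must be known near $\der\om$ and the number of illuminations depends on the a-priori bounds. Stability from a single random experiment has recently been obtained for some boundary inverse problems with finite dimensional unknowns \cite{ASS}.

Our main purpose is to reach the best possible exponent with two illuminations only. We assume that $\om$ is any $C^2$ domain, $D$ is Lipschitz and $\sigma$ is merely bounded, and we prove the following.
\begin{enumerate}
\item After an arbitrarily small random perturbation of $g$, stability holds in all of $\om$ with exponent $1/3$ for $L^2$ data, and with exponent $1$ when $U$ is measured in $W^{2,q}$ (Theorem \ref{main1}).
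\item Without randomness, the H\"older estimate of \cite{ADFV} holds for a much larger class of ratios $g$, including all Morse functions (Theorem \ref{main2}).
\item The exponent $1/3$ cannot be raised, the random illumination cannot be replaced by a fixed one if $n\geq 3$, and some condition on $g$ is needed in Theorem \ref{main2} (Theorem \ref{main3}).
\end{enumerate}

Let us describe the method. The weighted estimate of Alessandrini \cite{A}, on which \cite{ADFV} rests, comes from a test function containing the factor $U$, and has the weight $|\nabla U|^2$. We replace that factor by $F(U)$, where $F'$ may concentrate near the critical values of $U$. If the nearly critical values form a small set, this compensates almost entirely for the vanishing of the weight. We show that they do for random $g$, by a covering argument in the spirit of Bulinskaya's lemma \cite{Bu} and of Yomdin's quantitative Sard theorem \cite{Y}. The exponent $1/3$ is then reached by mollifying the difference of the coefficients at a scale adapted to each of its level sets. A similar balance of errors appears, without critical points and for smoother solutions, in Falk's finite element analysis \cite{F}.

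Section \ref{Sec2} contains the assumptions and the statements. Problem \eqref{cond} is studied in Section \ref{Sec3}. Theorems \ref{main1} and \ref{main2} are deduced in Section \ref{Sec4}, and the counterexamples are constructed in Section \ref{Sec5}.

\section{Assumptions and Main Results}\label{Sec2}

Let $\om\subset\RR^n$, $n\geq2$, be a bounded connected open set with $C^2$ boundary. It is fixed throughout, and all constants may depend on it. We write $\om_d=\{x\in\om:\dist(x,\der\om)>d\}$, $\Delta_r(x)=\der\om\cap B_r(x)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\om)}$. We regard $C^2(\der\om)$ as the space of restrictions of $C^2$ functions on $\RR^n$, and $\nabla_T$ is the tangential gradient.

Given $\lambda\geq1$, let $\cA_\lambda$ be the set of pairs $(D,\sigma)\in W^{1,\infty}(\om)\times L^\infty(\om)$ with
\[
\lambda^{-1}\leq D\leq\lambda,\qquad |\nabla D|\leq\lambda,\qquad\lambda^{-1}\leq\sigma\leq\lambda .
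\]
The illuminations are $g_1$ and $g_2=g\,g_1$ where, for a given $\mu\geq 1$,
\begin{equation}\label{illum}
g_1\geq\mu^{-1},\qquad\|g_1\|_{C^2(\der\om)}\leq\mu,\qquad\|g\|_{C^2(\der\om)}\leq\mu .
\end{equation}
For $(D^{(j)},\sigma^{(j)})\in\cA_\lambda$, $j=1,2$, let $u_i^{(j)}$ solve \eqref{model} with these coefficients and boundary value $g_i$. We set
\[
H_i^{(j)}=\sigma^{(j)}u_i^{(j)},\qquad U^{(j)}=H_2^{(j)}/H_1^{(j)} .
\]
The errors on the data and on the coefficients are
\begin{gather*}
\ep=\max_{i=1,2}\|H_i^{(1)}-H_i^{(2)}\|_2,\qquad\ep'=\|D^{(1)}-D^{(2)}\|_{L^\infty(\der\om)},\\
\cE_p=\|D^{(1)}-D^{(2)}\|_p+\|\sigma^{(1)}-\sigma^{(2)}\|_p .
\end{gather*}

To define the random ratio, fix $f_0,f_1,\dots\in C^2(\der\om)$ such that $\sum_{k\geq0}\|f_k\|_{C^2(\der\om)}\leq\mu$ and the span of $\{f_k\}_{k\geq1}$ is dense in $C^2(\der\om)$. For instance, the $f_k$, $k\geq 1$, can be small multiples of the monomials. Let
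\begin{equation}\label{random}
g=f_0+\sum_{k\geq1}\xi_kf_k,\qquad\xi_k\text{ independent and uniformly distributed in }[-1,1].
\end{equation}
This distribution does not depend on the coefficients or on $\lambda$. The sum can be made as small as we please, so $g_2$ can be kept positive.

\begin{theo}\label{main1}
Let $g_1$ satisfy \eqref{illum} and let $g$ be given by \eqref{random}. Let $(D^{(1)},\sigma^{(1)})\in\cA_\lambda$ and $\beta\in(0,1)$.

\emph{(i)} Let $2\leq p<6$. With probability at least $1-\beta$, all pairs $(D^{(2)},\sigma^{(2)})\in\cA_\lambda$ satisfy
\begin{equation}\label{third}
\cE_p\leq C\left(\beta^{-2}\ep^{1/3}+\ep'\right).
\end{equation}

\emph{(ii)} Let $2\leq p<q<\infty$. With probability at least $1-\beta$, all pairs $(D^{(2)},\sigma^{(2)})\in\cA_\lambda$ satisfy
\begin{equation}\label{lip}
\cE_p\leq C\left(\beta^{-2}\|U^{(1)}-U^{(2)}\|_{W^{2,q}(\om)}+\|H_1^{(1)}-H_1^{(2)}\|_p+\ep'\right).
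\end{equation}
The constant $C$ depends only on $\om$, $\lambda$, $\mu$, $\{f_k\}_{k\geq1}$, $p$ and, in \emph{(ii)}, on $q$.
\end{theo}

\begin{rem}
For each true pair of coefficients, stability with exponent $1/3$ therefore holds for almost every $g$. The favourable event is a condition on the measured function $U^{(1)}$ alone, see \eqref{Y}. The proof needs only finitely many $f_k$, so the series may be truncated at an index depending on the a-priori data. That index and $C$ come from a compactness argument, and we do not compute them.
\end{rem}

We now turn to fixed illuminations. Let $\Gamma$ be the set of points of $\der\om$ at which $g$ attains its absolute maximum or its absolute minimum.

\begin{definition}\label{nonflat}
Given $K:(0,\infty)\to[1,\infty)$, we say that $g$ is \emph{quantitatively nonflat} if $\osc_{\der\om}g\geq\mu^{-1}$ and
\begin{equation}\label{nf}
r^{K(\delta)}+r\sup_{\Delta_{2r}(x)}|\nabla_Tg|\leq K(\delta)\osc_{\Delta_r(x)}g
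\end{equation}
whenever $\delta>0$, $x\in\der\om$, $\dist(x,\Gamma)\geq\delta$ and $0<r\leq1/K(\delta)$.
\end{definition}

\begin{theo}\label{main2}
Let \eqref{illum} hold and let $g$ be quantitatively nonflat. There are $C$ and $\theta\in(0,1)$, depending only on $\om$, $\lambda$, $\mu$, $K$, such that any two pairs in $\cA_\lambda$ satisfy
\[
\cE_2\leq C\left(\ep^\theta+\ep'\right).
\]
\end{theo}

\begin{rem}
If $g$ is quantitatively unimodal in the sense of \cite{ADFV}, then $|\nabla_Tg(x)|$ is bounded below in terms of $\delta$ when $\dist(x,\Gamma)\geq\delta$. For small $r$ both sides of \eqref{nf} are then comparable to $r$. Thus Theorem \ref{main2} contains the main theorem of \cite{ADFV}, except that we do not track how the constants depend on $\om$.

Suppose instead that $\der\om$ and $g$ are $C^k$, $k\geq2$, and that at each point some derivative of $g$ of order between $1$ and $k$ is nonzero. In local coordinates, put $S=\sum_{j=1}^kr^j|\nabla^jg(x)|\geq cr^k$. Taylor's formula and the equivalence of norms on polynomials give, uniformly in $x$,
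\[
\osc_{\Delta_r(x)}g\geq cS-o(r^k),\qquad r\sup_{\Delta_{2r}(x)}|\nabla_Tg|\leq CS+o(r^k),
\]
and \eqref{nf} follows. This covers all Morse functions, and all nonconstant analytic functions on a connected analytic boundary.
\end{rem}

Given the illuminations, we say that an exponent $\theta>0$ \emph{fails at} $(D^{(1)},\sigma^{(1)})\in\cA_\lambda$ if there is no constant $C$ such that $\cE_2\leq C\ep^\theta$ for all $(D^{(2)},\sigma^{(2)})\in\cA_\lambda$ with $\ep'=0$.

\begin{theo}\label{main3}
\emph{(i)} For any illuminations satisfying \eqref{illum} and any $\lambda>1$, every $\theta>1/3$ fails at $(1,1)\in\cA_\lambda$.

\emph{(ii)} Let $n\geq3$. For any illuminations satisfying \eqref{illum} and any $\theta>0$, there exist $\lambda$ and a pair in $\cA_\lambda$ at which $\theta$ fails.

\emph{(iii)} If $\om$ is a unit ball, there exist positive, linearly independent $C^\infty$ illuminations, a number $\lambda$ and a pair in $\cA_\lambda$ at which every $\theta>0$ fails.
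\end{theo}

\section{Auxiliary results}\label{Sec3}

Let $\cC_\Lambda$ be the set of functions $a$ with $\Lambda^{-1}\leq a\leq\Lambda$ and $|\nabla a|\leq\Lambda$ in $\om$. It is compact in $C(\ov\om)$. We denote by $U[a,g]$ the solution of \eqref{cond}. Throughout this section $a,b\in\cC_\Lambda$, $\|g\|_{C^2(\der\om)}\leq\mu$, and
\[
U=U[a,g],\qquad w=U-U[b,g],\qquad X=a\nabla U,\qquad\rho=1-b/a .
\]
Since $\dive X=0$, we have
\begin{equation}\label{transport}
X\cdot\nabla\rho=\dive(\rho X)=-\dive(b\nabla w).
\end{equation}
Constants depend on $\om,\Lambda,\mu$ and on the other parameters named in each statement. We shall use the following known facts.

\smallskip
(F1) For all $q<\infty$, $\|U\|_{W^{2,q}(\om)}\leq C_q\|g\|_{C^2(\der\om)}$, by \cite[Theorems 9.13, 9.15]{GT} and the maximum principle. Hence $U$ is bounded in $C^{1,\alpha}(\ov\om)$ for all $\alpha<1$. If $a_j\in\cC_\Lambda$ and $g_j$ converge uniformly, with $g_j$ bounded in $C^2$, then $U[a_j,g_j]$ converges in $C^1(\ov\om)$ to the solution of the limit problem.

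(F2) (Hopf's lemma.) If a nonconstant solution attains its maximum or minimum over $\ov\om$ at $x\in\der\om$, then its normal derivative at $x$ is nonzero \cite[Lemma 3.4]{GT}.

(F3) Let $\dive(a\nabla v)=0$ in $B_d(y)\subset\om$, $d\leq1$, and $\sup_{B_d(y)}|v|\leq K_0\sup_{B_{d/4}(y)}|v|$. Then $\sup_{B_t(y)}|v|\geq c(t/d)^{N}\sup_{B_d(y)}|v|$ for $0<t\leq d$, with $c,N$ depending only on $n,\Lambda,K_0$. Moreover, a solution in $\om$ which is constant in a ball is constant. Both statements follow from the doubling inequality of Garofalo and Lin \cite{GL}.

(F4) (Runge approximation.) An $H^1$ solution in a ball $B\subset\subset\om$ is a limit in $L^2(B)$ of $H^1$ solutions in $\om$; see for instance \cite[Proposition 1]{Al}.
\smallskip

Theorem \ref{main1} will follow from the next result.

\begin{theo}\label{teo1}
Let $g$ be given by \eqref{random}, $a\in\cC_\Lambda$ and $\beta\in(0,1)$. If $2\leq p<6$ then, with probability at least $1-\beta$,
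\[
\|a-b\|_p\leq C\left(\beta^{-2}\|w\|_2^{1/3}+\|a-b\|_{L^\infty(\der\om)}\right)\quad\text{for all }b\in\cC_\Lambda .
\]
If $2\leq p<q<\infty$, the same holds with $\|w\|_{W^{2,q}(\om)}$ in place of $\|w\|_2^{1/3}$. Here $C$ depends also on $\{f_k\}_{k\geq1}$ and on the exponents.
\end{theo}

The proof requires several lemmas. For a measurable set $E\subset\om$, let $\Phi(E)$ be the least constant such that
\begin{equation}\label{Phi}
\int_{E\cap U^{-1}(A)}|\nabla U|^2\leq|A|\,\Phi(E)\quad\text{for every compact }A\subset\RR .
\end{equation}
By the coarea formula, $\Phi(E)$ is the essential supremum over $s$ of the flux of $\nabla U$ through $E\cap\{U=s\}$. Clearly $\Phi$ is monotone, and the choice $A=U(\ov\om)$ gives
\begin{equation}\label{crude}
\int_E|\nabla U|^2\leq C\,\Phi(E).
\end{equation}

\begin{lem}\label{flux}
If $\eta\geq0$ is Lipschitz with compact support in $\om$, and $t>0$, then
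\[
t\,\Phi(\{\eta\geq t\})\leq\Lambda\int_\om|X\cdot\nabla\eta| .
\]
\end{lem}

\begin{proof}
Let $A$ be compact, let $\psi\in C_c(\RR)$ with $\psi\geq\chi_A$, and put $F(s)=\int_{-\infty}^s\psi$. Testing $\dive X=0$ with $\eta F(U)$, we find
\[
\int_\om a\,\eta\,\psi(U)|\nabla U|^2=-\int_\om F(U)\,X\cdot\nabla\eta\leq\|\psi\|_{L^1(\RR)}\int_\om|X\cdot\nabla\eta| .
\]
The left hand side is at least $\Lambda^{-1}t\int_{\{\eta\geq t\}\cap U^{-1}(A)}|\nabla U|^2$, and $\|\psi\|_{L^1(\RR)}$ can be taken arbitrarily close to $|A|$.
\end{proof}

Fix $L\geq1$, depending only on $\Lambda$, such that $|\rho|\leq L$ and $|\nabla\rho|\leq L$. Set
\[
E_t=\{x\in\om:|\rho(x)|>t\},\qquad t_0=2\max_{\der\om}|\rho| .
\]
If $t>t_0$ and $x\in E_t$, then $L\dist(x,\der\om)>t/2$. Thus
\begin{equation}\label{inside}
E_t\subset\om_{t/(2L)}\quad\text{for }t>t_0 .
\end{equation}

\begin{lem}\label{level}
Let $t>t_0$, $1<q<\infty$ and $0<h\leq t/(4L)$. Then
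\begin{align}
t\,\Phi(E_{4t})&\leq C\|w\|_{W^{2,q}(\om)}|E_t|^{1-1/q},\label{lev1}\\
t\,\Phi(E_{4t})&\leq C\left(h^{-2}\|w\|_2\,|E_t|^{1/2}+h\,|E_t|^{1-1/q}\right).\label{lev2}
\end{align}
\end{lem}

\begin{proof}
Inequality \eqref{lev1} follows from Lemma \ref{flux} with $\eta=(|\rho|-t)_+$, together with \eqref{transport} and H\"older's inequality.

For \eqref{lev2} we may assume $t\leq L$, since otherwise $E_t$ is empty. Hence $h\leq1$. Let $\vartheta_h$ be a standard mollifier supported in $B_h(0)$, and let $\rho_h=\vartheta_h*\rho$ in $\om_h$. Then $|\rho_h-\rho|\leq Lh\leq t/4$. So $\eta=(|\rho_h|-2t)_+$ vanishes outside $E_t\subset\om_{2h}$, and $\eta\geq t$ in $E_{4t}$. By Lemma \ref{flux},
\begin{equation}\label{lev3}
t\,\Phi(E_{4t})\leq\Lambda\int_{E_t}|X\cdot\nabla\rho_h| .
\end{equation}
We use the usual commutator decomposition (see \cite{DL}). By \eqref{transport} and two integrations by parts, $X\cdot\nabla\rho_h=R_1+R_2$ in $\om_h$, where
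\begin{align*}
R_1(x)&=-\int w(y)\dive_y\big(b(y)\nabla_y\vartheta_h(x-y)\big)\,dy,\\
R_2(x)&=\int\vartheta_h(x-y)\big(X(x)-X(y)\big)\cdot\nabla\rho(y)\,dy .
\end{align*}
The kernel in $R_1$ is bounded by $Ch^{-n-2}$ and vanishes for $|x-y|\geq h$. Hence $\|R_1\|_{L^2(\om_h)}\leq Ch^{-2}\|w\|_2$. For $|z|\leq h$ we have $\|X-X(\cdot-z)\|_{L^q(\om_h)}\leq h\|\nabla X\|_q$, so (F1) gives $\|R_2\|_{L^q(\om_h)}\leq Ch$. Inserting these bounds in \eqref{lev3} we obtain \eqref{lev2}.
\end{proof}

\begin{lem}\label{weak}
Let $\kappa\in(0,1)$ and $M\geq1$, and assume that
\begin{equation}\label{iso}
|E|^{1+\kappa}\leq M\,\Phi(E)\quad\text{for every measurable }E\subset\om .
\end{equation}
Then, for $p\geq2$,
\begin{align*}
\|\rho\|_p&\leq C\big(M\|w\|_2^{1/3}+t_0\big)&&\text{if }\ \tfrac1p>\tfrac16+\tfrac{5\kappa}3,\\
\|\rho\|_p&\leq C\big(M\|w\|_{W^{2,q}(\om)}+t_0\big)&&\text{if }\ \tfrac1p>\kappa+\tfrac1q .
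\end{align*}
\end{lem}

\begin{proof}
Define $s>p$ by $\frac1s=\frac16+\frac{5\kappa}3$ in the first case, and by $\frac1s=\kappa+\frac1q$ in the second. Let
\[
\mathcal N=\sup_{t>0}t|E_t|^{1/s}<\infty .
\]
Since $\|\rho\|_p\leq C\mathcal N$, it suffices to bound $\mathcal N$, which we may assume positive. Choose $t>0$ such that $m=|E_{4t}|$ satisfies $\mathcal N\leq8tm^{1/s}$. If $t\leq t_0$, then $\mathcal N\leq Ct_0$ and we are done. Let $t>t_0$, and observe that
\[
|E_t|\leq(\mathcal N/t)^s\leq8^sm .
\]

In the second case, \eqref{iso} and \eqref{lev1} give $tm^{1+\kappa}\leq CM\|w\|_{W^{2,q}(\om)}m^{1-1/q}$. That is, $tm^{1/s}\leq CM\|w\|_{W^{2,q}(\om)}$.

In the first case, \eqref{iso} and \eqref{lev2} with $q=1/\kappa$ give
\[
tm^{1+\kappa}\leq CM\left(h^{-2}\|w\|_2\,m^{1/2}+h\,m^{1-\kappa}\right).
\]
Take $h=cM^{-1}tm^{2\kappa}$. Since $m\leq|\om|$, we can fix $c$ so small that $h\leq t/(4L)$ and the last term is absorbed on the left. We are left with $t^3m^{1/2+5\kappa}\leq CM^3\|w\|_2$, that is, $tm^{1/s}\leq CM\|w\|_2^{1/3}$.
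\end{proof}

We now show that \eqref{iso} holds when $U$ has few nearly critical values. For $\kappa\in(0,1)$ set
\begin{equation}\label{Y}
Z_j=\{x\in\ov\om:|\nabla U(x)|\leq2^{-j}\},\qquad Y=1+\sum_{j\geq0}\left(2^j|Z_j|+2^{(2-\kappa)j}|U(Z_j)|\right).
\end{equation}

\begin{lem}\label{sard}
If $Y<\infty$, then \eqref{iso} holds with $M=CY^2$.
\end{lem}

\begin{proof}
Let $|E|>0$. By \eqref{crude}, $|E\setminus Z_0|\leq C\Phi(E)$. By \eqref{Phi} with $A=U(Z_j)$,
\[
|E\cap(Z_j\setminus Z_{j+1})|\leq4^{j+1}\int_{E\cap Z_j}|\nabla U|^2\leq4^{j+1}|U(Z_j)|\,\Phi(E).
\]
Summing over $j<J$, we obtain for every integer $J\geq0$
\[
|E|\leq2^{-J}Y+C\,2^{\kappa J}Y\,\Phi(E).
\]
Take the least $J$ such that $2^{-J}Y\leq|E|/2$. Then $2^J\leq CY/|E|$, and therefore $|E|^{1+\kappa}\leq CY^{1+\kappa}\Phi(E)$.
\end{proof}

Runge approximation was first combined with random boundary values in \cite{Al}. We need a small ball estimate which is valid up to the boundary.

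\begin{lem}\label{smallball}
Let $g$ be given by \eqref{random}. For all $a\in\cC_\Lambda$, $x\in\ov\om$ and $s>0$,
\[
\mathbb P\big(|\nabla U(x)|\leq s\big)\leq Cs^n,
\]
where $C$ depends only on $\om$, $\Lambda$ and $\{f_k\}_{k\geq1}$.
\end{lem}

\begin{proof}
We first prove that the vectors $\nabla U[a,f_k](x)$, $k\geq1$, span $\RR^n$. Let $e\in\RR^n$ be orthogonal to all of them. By density and (F1),
\begin{equation}\label{orth}
e\cdot\nabla U[a,f](x)=0\quad\text{for every }f\in C^2(\der\om).
\end{equation}

Let $x\in\der\om$. Take $f\geq0$, $f\not\equiv0$, vanishing near $x$. By (F2), $\nabla U[a,f](x)$ is a nonzero normal vector, so $e$ is tangent. Then \eqref{orth} reads $e\cdot\nabla_Tf(x)=0$ for all $f$, and $e=0$.

Let $x\in\om$. By interior estimates and the density of $C^2(\der\om)$ in $H^{1/2}(\der\om)$, \eqref{orth} extends to all $H^1$ solutions in $\om$. By (F4) it extends to all $H^1$ solutions in a small ball $B_r(x)$. Let $v_r$ be the solution in $B_r(x)$ with boundary values $y\mapsto e\cdot(y-x)$. Rescaling to the unit ball and using (F1), we see that $\nabla v_r(x)\to e$ as $r\to0$. Hence $|e|^2=0$.

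For each $n$-tuple of indices, the determinant of the matrix
\[
Q=\big(\nabla U[a,f_{k_1}](x),\dots,\nabla U[a,f_{k_n}](x)\big)
\]
is continuous on the compact set $\cC_\Lambda\times\ov\om$, by (F1). Hence there are $c>0$ and finitely many $n$-tuples such that, for each $(a,x)$, one of them gives $|\det Q|\geq c$. Conditionally on all the other $\xi_k$, the vector $\nabla U(x)$ is a translate of $Q(\xi_{k_1},\dots,\xi_{k_n})^T$. Its density is thus bounded by $2^{-n}/c$, and the lemma follows.
\end{proof}

\begin{lem}\label{mean}
Let $g$ be given by \eqref{random}. Then $\mathbb E\,Y\leq C$, where $C$ depends also on $\kappa$ and $\{f_k\}_{k\geq1}$.
\end{lem}

\begin{proof}
The terms of \eqref{Y} are upper semicontinuous functions of $(\xi_k)$, hence measurable. Let $s=2^{-j}$. By Lemma \ref{smallball} and Fubini's theorem, $\mathbb E|Z_j|\leq Cs^n$.

Fix $\alpha\in(0,1)$ so close to $1$ that $n+1-(n-1)/\alpha\geq2-\kappa/2$, and let $r=s^{1/\alpha}$. Cover $\ov\om$ with at most $Cr^{-n}$ balls $B_r(x_i)$, $x_i\in\ov\om$. By (F1), $\|U\|_{C^{1,\alpha}(\ov\om)}\leq C$ for every outcome. So, if $B_r(x_i)$ meets $Z_j$, then $|\nabla U(x_i)|\leq Cs$ and
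\[
\osc_{\ov\om\cap B_r(x_i)}U\leq C\big(r|\nabla U(x_i)|+r^{1+\alpha}\big)\leq Crs .
\]
It follows that $|U(Z_j)|\leq Crs\cdot\#\{i:|\nabla U(x_i)|\leq Cs\}$. By Lemma \ref{smallball},
\[
\mathbb E|U(Z_j)|\leq Crs\cdot r^{-n}s^n=Cs^{n+1-(n-1)/\alpha}\leq Cs^{2-\kappa/2}.
\]
Since $n\geq2$, the expectations of the terms of \eqref{Y} decay geometrically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
Choose $\kappa>0$ so small that the relevant condition on $p$ in Lemma \ref{weak} holds. By Lemma \ref{mean} and Markov's inequality, $Y\leq C/\beta$ with probability at least $1-\beta$. On this event, which does not involve $b$, Lemma \ref{sard} gives \eqref{iso} with $M=C\beta^{-2}$. We conclude by Lemma \ref{weak}, since $a-b=a\rho$.
\end{proof}

For a fixed $g$ we have the following counterpart of Theorem \ref{teo1}.

\begin{theo}\label{teo2}
If $g$ is quantitatively nonflat, there are $C$ and $\theta\in(0,1)$, depending also on $K$, such that for all $a,b\in\cC_\Lambda$
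\[
\|a-b\|_\infty\leq C\left(\|w\|_2^\theta+\|a-b\|_{L^\infty(\der\om)}\right).
\]
\end{theo}

Now $\nabla U$ may vanish on $\der\om$, and we must control its vanishing rate uniformly up to the boundary. In the next proof, Step 1 is taken from \cite{ADFV}. Step 2 adapts the three annuli argument that goes back to Simon \cite{Si}.

\begin{lem}\label{rate}
If $g$ is quantitatively nonflat, there are $c,d_0,N>0$, depending also on $K$, such that
\[
\int_{B_t(y)}|\nabla U|^2\geq ct^N\quad\text{for }y\in\om,\quad0<t\leq\min\{\dist(y,\der\om),d_0\}.
\]
\end{lem}

\begin{proof}
In the arguments by contradiction below, $a$, $g$ and the points all vary along the sequences, subject to the same a-priori bounds.

\emph{Step 1. The extrema.} We have $|\nabla U|\geq c$ on $\Gamma$. Otherwise (F1) would give a limit solution, with oscillation at least $\mu^{-1}$, which violates (F2). By the H\"older continuity of $\nabla U$, there is $\delta\in(0,1)$ such that
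\begin{equation}\label{hopf}
|\nabla U|\geq\delta\quad\text{at all points of }\ov\om\text{ within distance }3\delta\text{ of }\Gamma .
\end{equation}
From now on $K$ stands for $K(\delta)$.

\emph{Step 2. Doubling at the other boundary points.} Let $x\in\der\om$ with $\dist(x,\Gamma)\geq\delta$, and put
\[
\gamma(r)=\sup_{\Delta_r(x)}|g-g(x)|,\qquad\omega(r)=\sup_{\om\cap B_r(x)}|U-g(x)|\geq\gamma(r).
\]
For small $r$ we have $\gamma(2r)\leq Cr\sup_{\Delta_{2r}(x)}|\nabla_Tg|$. So, by \eqref{nf}, there are $r_1>0$ and an integer $m\geq 1$ such that, for $r\leq r_1$,
\begin{equation}\label{gamma}
r^K+r\sup_{\Delta_{2r}(x)}|\nabla_Tg|\leq2K\gamma(r),\qquad\gamma(2r)\leq2^m\gamma(r).
\end{equation}

We record a compactness property. Fix $R>1$, and suppose that $r_j\to0$ and $\omega_j(Rr_j)\leq CA_j$ for some numbers $A_j$. The functions
\begin{equation}\label{blow}
v_j(y)=A_j^{-1}\big(U_j(x_j+r_jy)-g_j(x_j)\big)
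\end{equation}
are bounded in the part of $B_R=B_R(0)$ where they are defined. By \eqref{gamma}, their boundary values are uniformly Lipschitz there. By the H\"older estimate up to the boundary \cite[Theorem 8.29]{GT}, they are equicontinuous in $B_{R'}$ for each $R'<R$. After rotations, a subsequence converges to a function $v$ which is harmonic in $B_R^+=B_R\cap\{y_n>0\}$ and continuous up to the flat boundary. The suprema of $|v_j|$ over $B_{R'}$ converge to that of $|v|$.

Let $\tau=m+\frac12$. We claim that there are a power $T$ of $2$, and numbers $\eta>0$ and $r_2\in(0,r_1/T]$, such that for $r\leq r_2$
\begin{equation}\label{annuli}
\omega(r)\geq T^\tau\omega(r/T)\ \text{ and }\ \gamma(r)\leq\eta\,\omega(r)\quad\Longrightarrow\quad\omega(Tr)\geq T^\tau\omega(r).
\end{equation}
Fix $T$ and suppose that \eqref{annuli} is violated along a sequence with $r_j\to0$, $\eta_j\to0$. Use \eqref{blow} with $R=T$ and $A_j=\omega_j(r_j)$. The boundary values of $v_j$ are bounded by $T^m\eta_j$. So the odd extension of the limit $v$ is harmonic in $B_T$, and
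\[
\sup_{B_{1/T}}|v|\leq T^{-\tau},\qquad\sup_{B_1}|v|=1,\qquad\sup_{B_T}|v|\leq T^\tau .
\]
Expand $v=\sum_kp_k$ in homogeneous harmonic polynomials of degree $k$. For $R\leq T$ we have $\sup_{B_1}|p_k|\leq C_n(1+k)^nR^{-k}\sup_{B_R}|v|$. Taking $R=1/T$ and $R=T$, we get
\[
1\leq C_n\sum_{k\geq0}(1+k)^nT^{-|k-\tau|}\leq C_{n,m}T^{-1/2}.
\]
This is false if $T$ is chosen large, and the claim is proved.

If both hypotheses of \eqref{annuli} hold at $r\leq r_2$, then by \eqref{gamma}
\[
\frac{\gamma(Tr)}{\omega(Tr)}\leq T^{m-\tau}\frac{\gamma(r)}{\omega(r)}\leq\frac{\gamma(r)}{\omega(r)},
\]
and both hypotheses hold at $Tr$. We iterate until the radius lies in $(r_2,Tr_2]$, where $\gamma/\omega\geq c$ by \eqref{gamma}. Hence $\gamma(r)/\omega(r)\geq c$. Thus, for every $r\leq r_2$, either $\omega(r)<T^\tau\omega(r/T)$ or $\omega(r)\leq C\gamma(r)$. In the latter case $\omega(r)\leq CT^m\gamma(r/T)\leq CT^m\omega(r/T)$. In both cases
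\begin{equation}\label{doubling}
\omega(r)\leq C\omega(r/2)\quad\text{for }r\leq r_2 .
\end{equation}

\emph{Step 3. Passing to the interior.} Let $y\in\om$ and $d=\dist(y,\der\om)=|y-x|$, with $x$ as in Step 2. We claim that there are $d_0\in(0,\min\{\delta,r_1/2\}]$ and $c>0$ such that
\[
\osc_{B_{d/4}(y)}U\geq c\,\omega(2d)\quad\text{if }d\leq d_0 .
\]
If not, use \eqref{blow} with $r_j=d_j\to0$, $R=4$ and $A_j=\omega_j(2d_j)$, as allowed by \eqref{doubling}. The limit $v$ is constant in a ball, hence in $B_4^+$. But $v(0)=0$ and $\sup_{B_2^+}|v|=1$, a contradiction.

Since $B_d(y)\subset B_{2d}(x)$ and $\omega(2d)\geq cd^K$, the claim gives
\begin{equation}\label{whitney}
\sup_{B_d(y)}|U-U(y)|\leq C\sup_{B_{d/4}(y)}|U-U(y)|,\qquad\sup_{B_d(y)}|U-U(y)|\geq cd^K .
\end{equation}
If $\dist(y,\der\om)>d_0$, then \eqref{whitney} holds with $d=d_0$. Indeed, $\osc_{B_{d_0/4}(y)}U\geq c$, for otherwise (F1) would give a nonconstant limit solution which is constant in a ball, against (F3).

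\emph{Step 4. Conclusion.} Let $y\in\om$, $d=\min\{\dist(y,\der\om),d_0\}$ and $t\leq d$. Suppose that $\dist(y,\der\om)\leq d_0$ and that a nearest boundary point lies within $\delta$ of $\Gamma$. Then \eqref{hopf} holds in $B_d(y)$ and we are done. In all other cases \eqref{whitney} holds. By (F3), the local boundedness estimate and Poincar\'e's inequality,
\[
c\,(t/d)^{N}d^K\leq\sup_{B_{t/2}(y)}|U-U(y)|\leq Ct^{1-n/2}\|\nabla U\|_{L^2(B_t(y))}.
\]
The left hand side is at least $ct^{N+K}$, and the lemma follows after renaming $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
As in \cite{ADFV}, where the device is credited to Sincich, we look at a ball around a maximum point of $|\rho|$. Let $t=\|\rho\|_\infty/8$. We may assume $t>t_0$. Then $|\rho(y)|=8t$ for some $y\in\om$. By \eqref{inside} and the Lipschitz bound, there is $c>0$ such that $B_{ct}(y)\subset E_{4t}$ and $ct\leq\min\{\dist(y,\der\om),d_0\}$. By \eqref{crude}, Lemma \ref{rate} and \eqref{lev2},
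\[
t^{N+1}\leq C\big(h^{-2}\|w\|_2+h\big)\quad\text{for }0<h\leq t/(4L).
\]
In particular $w\neq0$. If $\|w\|_2^{1/3}\leq t/(4L)$, we take $h=\|w\|_2^{1/3}$ and get $t^{N+1}\leq C\|w\|_2^{1/3}$. Otherwise $t\leq4L\|w\|_2^{1/3}$. Since $\|w\|_2\leq C$, the theorem holds with $\theta=1/(3N+3)$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{Sec4}

The reduction to \eqref{cond} is the one of \cite{BU,BR,RGZ,ADFV}. We include it in order to cover $L^p$ norms and discontinuous $\sigma$.

\begin{prop}\label{reduction}
Let $a^{(j)}=D^{(j)}(u_1^{(j)})^2$. There is $\Lambda$, depending only on $\om,\lambda,\mu$, such that $a^{(j)}\in\cC_\Lambda$. Moreover $U^{(j)}=U[a^{(j)},g]$,
\begin{equation}\label{red1}
\|U^{(1)}-U^{(2)}\|_2\leq C\ep,\qquad\|a^{(1)}-a^{(2)}\|_{L^\infty(\der\om)}\leq\mu^2\ep',
\end{equation}
and, for $2\leq p<\infty$,
\begin{equation}\label{red2}
\cE_p\leq C\left(\|a^{(1)}-a^{(2)}\|_p+\|H_1^{(1)}-H_1^{(2)}\|_p\right).
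\end{equation}
\end{prop}

\begin{proof}
We omit the superscript for the moment. As in (F1), the $u_i$ are bounded in $W^{2,q}(\om)$ for all $q<\infty$, hence in $C^1(\ov\om)$. The function $\mu^{-1}\exp\big(2\lambda^2(x_1-\max_{\ov\om}x_1)\big)$ is a subsolution of \eqref{model} and does not exceed $g_1$ on $\der\om$. So $u_1\geq c>0$. This gives $a\in\cC_\Lambda$, $H_1\geq c$ and $|H_i|\leq C$, and \eqref{red1} follows.

Set $z=1/u_1$. From $a\nabla U=D(u_1\nabla u_2-u_2\nabla u_1)$ and $a\nabla z=-D\nabla u_1$ we obtain \eqref{cond} and
\begin{equation}\label{z}
-\dive(a\nabla z)=H_1\ \text{ in }\om,\qquad z=1/g_1\ \text{ on }\der\om,\qquad D=az^2,\qquad\sigma=H_1z .
\end{equation}
Thus $\zeta=z^{(1)}-z^{(2)}$ vanishes on $\der\om$ and solves
\[
-\dive(a^{(1)}\nabla\zeta)=H_1^{(1)}-H_1^{(2)}+\dive\big((a^{(1)}-a^{(2)})\nabla z^{(2)}\big),
\]
with $|\nabla z^{(2)}|\leq C$. We test with $|\zeta|^{p-2}\zeta$, and apply Young's inequality and then Poincar\'e's inequality to $|\zeta|^{p/2}$. The result is
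\[
\|\zeta\|_p^p\leq C\left(\|H_1^{(1)}-H_1^{(2)}\|_p\|\zeta\|_p^{p-1}+\|a^{(1)}-a^{(2)}\|_p^2\|\zeta\|_p^{p-2}\right).
\]
Hence $\|\zeta\|_p$ is bounded by the right hand side of \eqref{red2}. By the last two formulas in \eqref{z}, so is $\cE_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The coefficient $a^{(1)}$ does not depend on $g$, so Theorem \ref{teo1} applies with $a=a^{(1)}$ and $b=a^{(2)}$. Together with Proposition \ref{reduction} it gives \eqref{lip}. It also gives \eqref{third}, because the $H_1^{(j)}$ are bounded and therefore $\|H_1^{(1)}-H_1^{(2)}\|_p\leq C\ep^{2/p}\leq C\ep^{1/3}$ for $2\leq p<6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Combine Theorem \ref{teo2} with Proposition \ref{reduction} for $p=2$, and note that $\ep\leq C\ep^\theta$.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{Sec5}

Formulas \eqref{z} can be read backwards. Given a positive Lipschitz $a$ and a bounded $H_1\geq c>0$, the boundary value problem in \eqref{z} has a positive solution $z\in C^1(\ov\om)$. Define $D=az^2$ and $\sigma=H_1z$. Then $u_1=1/z$ and $u_2=U[a,g]/z$ solve \eqref{model} with boundary values $g_1$ and $g_2$, and the corresponding data are $H_1$ and $H_1U[a,g]$.

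\begin{lem}\label{lift}
Let $(D^{(1)},\sigma^{(1)})\in\cA_{\lambda'}$ with $\lambda'<\lambda$, and write $a=a^{(1)}$, $U=U^{(1)}$. Let $\rho_k\in C_c^\infty(\om)$ tend to zero uniformly, with $|\nabla\rho_k|\leq c_0$ and $\lambda'(1+c_0)<\lambda$. Put $b_k=a(1-\rho_k)$ and $w_k=U-U[b_k,g]$. For large $k$ there are pairs $(D^{(2)},\sigma^{(2)})\in\cA_\lambda$ such that
\[
\ep'=0,\qquad\cE_2\geq c\|\rho_k\|_2,\qquad\ep\leq C\|w_k\|_2\leq C'\|\rho_k\nabla U\|_2,
\]
with constants independent of $k$.
\end{lem}

\begin{proof}
Apply the above construction to $b_k$ and $H_1=H_1^{(1)}$, obtaining $z_k$ and $(D^{(2)},\sigma^{(2)})$. As in (F1), $z_k\to z=1/u_1^{(1)}$ in $C^1(\ov\om)$. Since
\[
D^{(2)}=D^{(1)}(1-\rho_k)(z_k/z)^2,\qquad\sigma^{(2)}=\sigma^{(1)}z_k/z,
\]
the pair lies in $\cA_\lambda$ for large $k$, and $\ep'=0$. The first data coincide and the second ones differ by $H_1w_k$. The bound on $w_k$ is the energy estimate for \eqref{transport}. Finally, $a^{(j)}=D^{(j)}(H_1/\sigma^{(j)})^2$ with $a^{(2)}=b_k$, so $\|a\rho_k\|_2\leq C\cE_2$.
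\end{proof}

For part (ii) we need critical points of arbitrarily high order. The idea of carrying boundary values to the interior along disjoint tubes comes from \cite{ABD}, where the existence of a critical point is proved. To raise its order, we use many weakly conducting tubes and tune their conductivities.

\begin{lem}\label{tubes}
Let $n\geq3$, $g\in C^2(\der\om)$ and $N\in\mathbb N$. There are a positive $a\in C^\infty(\ov\om)$ and $x_0\in\om$ such that $|\nabla U[a,g](x)|\leq C|x-x_0|^N$ in $\om$.
\end{lem}

\begin{proof}
The case of constant $g$ is trivial. Otherwise we subtract a constant and assume that $g$ takes both signs. Fix a ball $B\subset\subset\om$ and take its centre $x_0$ as the origin. Let $\mathcal P$ be the space of harmonic polynomials of degree at most $N$, with a basis $1,p_1,\dots,p_d$ of homogeneous elements. As $\mathcal P$ is finite dimensional, there is $r>0$ such that each nonzero $p\in\mathcal P$ has a strict constant sign on some cap $\der B\cap B_r(y)$, $y\in\der B$.

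\emph{Step 1. The tubes.} Choose finitely many distinct points on $\der B$, with signs $s_j=\pm1$, so that every cap $\der B\cap B_{r/2}(y)$ contains points of both signs. Since $n\geq3$, we can join them to points of $\der\om$ where $s_jg>0$ by disjoint smooth arcs in $\om\setminus\ov B$, transversal to $\der B$ and $\der\om$. Thin neighbourhoods of the arcs are Lipschitz tubes $T_j\subset\om\setminus\ov B$ with disjoint closures. They have closed ends $I_j\subset\der B$ and $O_j\subset\der\om$, with $s_jg>0$ on $O_j$. Every cap of radius $r$ contains ends $I_j$ of both signs. Let $G=\om\setminus(B\cup\bigcup_jT_j)$.

Let $z_j$ minimize the Dirichlet integral in $T_j$ among the functions equal to $0$ on $I_j$ and to $g$ on $O_j$. There is $Z\in H^1(\om)$ with $Z=0$ in $B$, $Z=z_j$ in $T_j$ and $Z=g$ on $\der\om$. To see this, take a $C^2$ extension $\tilde g$ of $g$ vanishing near $\ov B$, reflect $z_j-\tilde g$ across the lateral surface of $T_j$, cut off, and add $\tilde g$. Define
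\[
\ell_j(\varphi)=-\int_{T_j}\nabla z_j\cdot\nabla\varphi,\qquad\varphi\in H_0^1(\om).
\]
By minimality, $\ell_j(\varphi)$ depends only on the trace of $\varphi$ on $I_j$. So we may regard $\ell_j$ as a bounded functional on $H^1(B)$.

We claim that $s_j\ell_j(\varphi)\geq0$ if $\varphi\geq0$ on $I_j$, and that $s_j\ell_j(1)>0$. By symmetry let $s_j=1$, so that $z_j>0$ in $T_j$. Replacing $\varphi$ by $\varphi_+$, we may assume $\varphi\geq0$. For $t>0$ the function $\min\{\varphi,z_j/t\}$ vanishes on both ends. Using it as a test function gives
\[
\int_{T_j\cap\{t\varphi<z_j\}}\nabla z_j\cdot\nabla\varphi\leq0,
\]
and letting $t\to0$ we get $\ell_j(\varphi)\geq0$. Next let $m=\min_{O_j}g>0$. The function $(m-z_j)_+$ equals $m$ on $I_j$ and $0$ on $O_j$. Hence $m\,\ell_j(1)=\int_{\{z_j<m\}}|\nabla z_j|^2>0$, and the claim is proved.

\emph{Step 2. The conductivities of the tubes.} By the claim and the choice of the $I_j$, for each nonzero $p\in\mathcal P$ there is $j$ with $\ell_j(p)<0$. By separation, the convex cone generated by the $\ell_j$ is the whole dual of $\mathcal P$. In particular the $\ell_j$ span this dual, and $-\sum_j\ell_j$ is a nonnegative combination of them. So $\sum_jc_j^*\ell_j=0$ on $\mathcal P$ for some $c_j^*\geq1$. Consequently there are affine functions $c_j(y)$ of $y\in\RR^d$, positive in a ball $|y|\leq y_0$, such that
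\begin{equation}\label{tune}
\sum_jc_j(y)\ell_j(1)=0,\qquad\sum_jc_j(y)\ell_j(p_i)=y_i,\quad i=1,\dots,d .
\end{equation}

For small $\eta>0$ and $|y|\leq y_0$, let $a=1$ in $B$, $a=\eta c_j(y)$ in $T_j$ and $a=\eta^2$ in $G$. Let $U$ be the weak solution of \eqref{cond} and $W=U-Z\in H^1_0(\om)$. By the first equation in \eqref{tune} and Poincar\'e's inequality in $B$,
\begin{align*}
\int_\om a|\nabla W|^2&=\eta\sum_jc_j(y)\ell_j(W)-\eta^2\int_G\nabla Z\cdot\nabla W\\
&\leq C\eta\|\nabla W\|_{L^2(B)}+C\eta^2\|\nabla W\|_{L^2(G)}\leq C\eta\Big(\int_\om a|\nabla W|^2\Big)^{1/2}.
\end{align*}
Hence $\|\nabla W\|_{L^2(T_j)}\leq C\eta^{1/2}$ and $\|\nabla W\|_{L^2(G)}\leq C$. Now test the equation with a fixed extension of $p_i|_B$ to $H_0^1(\om)$. By \eqref{tune}, uniformly in $y$,
\[
\Psi_i(y):=\eta^{-1}\int_B\nabla U\cdot\nabla p_i=y_i+O(\eta^{1/2}).
\]
Fix $\eta$ so that $|\Psi(y)-y|\leq y_0/4$ for $|y|\leq y_0$.

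\emph{Step 3. Smoothing.} In the definition of $a$, replace the characteristic functions of $B$, $T_j$ and $G$ by smooth partitions of unity which converge to them almost everywhere, the first function being equal to $1$ in $B$. The ellipticity bounds are preserved. The gradients of the solutions in Step 2 form a compact subset of $L^2$ as $y$ varies. So, by the energy estimate, the new solutions converge to the old ones in $H^1(\om)$, uniformly in $y$. We thus obtain a family of smooth coefficients for which $\Psi$ is continuous and $|\Psi(y)-y|\leq y_0/2$.

By Brouwer's theorem applied to $y\mapsto y-\Psi(y)$, we have $\Psi(y)=0$ for some $y$. The corresponding $U$ is harmonic in $B$. Homogeneous harmonic polynomials of different degrees have orthogonal gradients in $B$, so the terms of degrees $1,\dots,N$ in the expansion of $U$ at $x_0$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
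In each case we apply Lemma \ref{lift}. The function $\chi\in C_c^\infty$ below is nonzero, and so small that $|\nabla\rho_k|\leq c_0$.

(i) Here $a$ and $U$ are smooth in $\om$. If $U$ is constant, Lemma \ref{lift} gives $\ep=0<\cE_2$. Otherwise $X=a\nabla U\neq0$ somewhere. By the flow box theorem, in some ball there is a smooth $\phi$ with $\nabla\phi\neq0$ and $X\cdot\nabla\phi=0$. Take $\chi$ supported in this ball and
\[
\rho_k=k^{-1}\chi\sin(k\phi).
\]
Then $\|\rho_k\|_2\geq c/k$ for large $k$. By \eqref{transport}, $\dive(b_k\nabla w_k)=-k^{-1}(X\cdot\nabla\chi)\sin(k\phi)$. Let $\zeta\in H^2\cap H_0^1(\om)$ solve $\dive(b_k\nabla\zeta)=w_k$. The $b_k$ are uniformly Lipschitz, so $\|\zeta\|_{H^2(\om)}\leq C\|w_k\|_2$. Integrating by parts twice along $\nabla\phi/|\nabla\phi|^2$, we find
\[
\|w_k\|_2^2=-k^{-1}\int_\om\zeta\,(X\cdot\nabla\chi)\sin(k\phi)\leq Ck^{-3}\|\zeta\|_{H^2(\om)}\leq Ck^{-3}\|w_k\|_2 .
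\]
Hence $\ep\leq Ck^{-3}$ and $\cE_2\geq ck^{-1}$, and every $\theta>1/3$ fails.

(ii) Choose $N$ with $\theta(N+1+n/2)>1+n/2$, and take $a$ and $x_0$ from Lemma \ref{tubes}. Let $(D^{(1)},\sigma^{(1)})$ be the pair associated with $a$ and $H_1=1$. It belongs to some $\cA_{\lambda'}$, and we take $\lambda>\lambda'$. With $\rho_k(x)=k^{-1}\chi(k(x-x_0))$ we get
\[
\cE_2\geq ck^{-1-n/2},\qquad\ep\leq Ck^{-N-1-n/2},
\]
so $\theta$ fails.

(iii) Let $e=(1,0,\dots,0)$ and $\om=B_1(e)$. Take $a=1$, $H_1=1$ and
\[
z=2-\frac{|x-e|^2}{2n},\qquad U=2+\operatorname{Re}\exp\big(-(x_1+ix_2)^{-1/2}\big),
\]
with the principal branch of the root. For $x_1\geq0$, the real part of $(x_1+ix_2)^{-1/2}$ is at least $(2|x_1+ix_2|)^{-1/2}$. So $U$ is harmonic in $\om$, nonconstant, smooth in $\ov\om$ and at least $1$. Let $g_1=1/z$ and $g_2=U/z$ on $\der\om$, let $(D^{(1)},\sigma^{(1)})=(z^2,z)$, and take $\lambda$ large.

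Let $\rho_k(x)=k^{-1}\chi(kx-2e)$, with $\chi$ supported in $B_1(0)$. On the support of $\rho_k$ we have $|\nabla U|\leq Ce^{-c\sqrt k}$. Hence $\ep\leq Ce^{-c\sqrt k}$, while $\cE_2\geq ck^{-1-n/2}$. Every $\theta>0$ fails.
\end{proof}

\begin{rem}
The example in (i) also shows that an inequality of the form $\int_\om|a-b||\nabla U|^2\leq C\|w\|_2^\theta$ requires $\theta\leq1/3$. The weighted estimate of \cite{A} is stated with $\theta=1/4$ in \cite{CJQZ}, but it is quoted with any $\theta<1/2$ in the preprint version of \cite{ADFV}. This has no effect on the main theorem of \cite{ADFV}, and we have not used that estimate.
\end{rem}

\end{document}
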